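\documentclass[12pt]{article}
\usepackage{amsthm,geometry,amssymb,amsmath,enumerate,cite,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Additive Tree $O(\rho\log n)$-Spanners from Disjoint Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\onehalfspace

\begin{abstract}
A tree decomposition has breadth at most $\rho$
if each of its bags fits into a ball of radius $\rho$.
Bendele and Rautenbach (Theoretical Computer Science 914 (2022) 39-46)
proved that a connected graph of size $m$ with such a decomposition
has an additive tree $8\rho(2p+1)$-spanner,
which can be found in time $O(mp)$.
Here $p$ is the largest depth of a perfect binary tree
with a subdivision in the decomposition tree.
We give a short proof of their theorem, with the same constant,
by counting how often a closed walk crosses pairwise disjoint cuts.
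The resulting algorithm runs in linear time.
\end{abstract}

\section{Introduction}

In this note we give a short proof of a theorem
of Bendele and Rautenbach \cite{bera},
by which a connected graph of order $n$, size $m$, and tree breadth $\rho$
has a spanning tree that preserves distances
up to an additive error of $O(\rho\log n)$.
We obtain exactly their error bound,
and reduce the time needed to find the tree from $O(m\log n)$ to $O(m)$.
Before their work, an error of this order had been achieved
multiplicatively by Dragan and K\"{o}hler \cite{drko},
and additively, but with $O(\log n)$ trees instead of one,
by Dragan and Abu-Ata \cite{drab}.
Dragan \cite{dr} surveys related results.

The proof in \cite{bera}, which is the only earlier one known to us,
grows a subtree in rounds.
It maintains three invariants and, in every round,
compares the paths of the new subtree with shortest paths of the graph.
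Our proof needs no intermediate subtrees.
We select at most one edge from each of certain pairwise disjoint cuts.
By parity, the additive error of {\it any} path
is then at most twice the number of its unselected edges.
So it suffices to join all vertices to a root using few unselected edges,
regardless of the lengths of the paths involved,
and a greedy selection makes this possible.

The ingredients have the following origins.
Our cuts come from the layering partition
of Brandst\"{a}dt, Chepoi, and Dragan \cite{brchdr,chdr},
which was related to tree decompositions
by Dourisboure and Gavoille \cite{doga},
with an argument similar to the one for (\ref{e1}) below,
and was used for sparse spanners in \cite{dodrgaya}.
The parity count is the one behind the weak duality
between joins and packings of cuts, cf.~\cite{se}.
We split the decomposition tree into paths
using Horton--Strahler numbers \cite{st},
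a rooted relative of the pruning process in \cite{bera}.
From \cite{bera} we also keep the idea of meeting all bags
along such a path with one shortest path of the graph.
Our contribution is the way these ingredients are combined
in Lemmas \ref{lemma1} and \ref{lemma3}.

We close this section with the necessary notation.
All graphs are finite, simple, and undirected.
We write $n(G)$ for the order of a connected graph $G$,
and $d_G$ for its distance function.
A spanning tree $S$ of $G$ is an {\it additive tree $k$-spanner}
if $d_S(u,v)\leq d_G(u,v)+k$ for all $u,v\in V(G)$,
and a {\it multiplicative tree $k$-spanner}
if $d_S(u,v)\leq k\cdot d_G(u,v)$ for all $u,v\in V(G)$.
The {\it cut} of a set $K\subseteq V(G)$
consists of the edges with exactly one end in $K$.

A {\it tree decomposition} $\left(T,(X_t)_{t\in V(T)}\right)$ of $G$
consists of a tree $T$ and {\it bags} $X_t\subseteq V(G)$
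such that the two ends of each edge share a bag,
and, for each $u\in V(G)$,
the vertices $t$ with $u\in X_t$ induce a non-empty subtree of $T$.
The subtrees of adjacent vertices intersect,
which gives the following standard property.
\begin{itemize}
\item[$(\ast)$] {\it A connected subgraph of $G$ that meets $X_s$ and $X_t$
meets the bag of every vertex on the $s$-$t$-path in $T$.}
\end{itemize}
The {\it breadth} of the decomposition is the least $\rho$
such that each bag lies within distance $\rho$ of some vertex of $G$.
In particular, two vertices in one bag are at distance at most $2\rho$.
The {\it tree breadth} ${\rm tb}(G)$ \cite{drko}
is the least breadth among all tree decompositions of $G$.

\section{Results}

As in \cite{bera}, we denote by ${\rm pbt}(T)$ the largest $p$
such that the tree $T$ contains a subdivision
of the perfect binary tree of depth $p$.
The latter has $2^{p+1}-1$ vertices,
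so ${\rm pbt}(T)\leq \log_2(n(T)+1)-1$.

We prove the main theorem of \cite{bera} in the following form.

\begin{theorem}\label{theorem1}
Let $G$ be a connected graph of size $m$, and let
$\left(T,(X_t)_{t\in V(T)}\right)$ be a tree decomposition of $G$
of breadth $\rho$.
An additive tree $8\rho\big(2{\rm pbt}(T)+1\big)$-spanner of $G$
can be found in time $O\big(m+n(T)\big)$
from $G$, $T$, and one arbitrary vertex of each non-empty bag.
\end{theorem}
The term $n(T)$ is the time needed to read $T$.
The algorithm in \cite{bera} reads $T$ as well,
and this cost is taken there to be covered by the bound
$O\big(m\cdot {\rm pbt}(T)\big)$.
The next two corollaries appear in \cite{bera}
with running times $O(m\log n)$ and $O(mn)$, respectively.

\begin{corollary}\label{corollary1}
For a connected graph $G$ of order $n$ and size $m$,
an additive tree $O\big({\rm tb}(G)\log n\big)$-spanner
can be found in time $O(m)$.
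\end{corollary}
\begin{proof}
A tree decomposition of $G$ with at most $n$ bags
and breadth at most $3{\rm tb}(G)$
can be computed in time $O(m)$, see \cite{abdr} and \cite[Section 2.2]{dr}.
With it, Theorem \ref{theorem1} gives an additive error of at most
$24{\rm tb}(G)\big(2\log_2(n+1)-1\big)$.
\end{proof}

\begin{corollary}\label{corollary2}
A multiplicative tree $k$-spanner $T$
of a connected graph $G$ of order $n$ and size $m$
can be turned into an additive tree $O(k\log n)$-spanner in time $O(m)$.
\end{corollary}
\begin{proof}
As in \cite{drko,bera}, let $X_t$ be the ball in $T$
of radius $\lceil k/2\rceil$ around $t$.
The bags containing a given vertex are indexed by a ball in $T$,
and the ends of an edge of $G$ both lie in the bag
of a middle vertex of the path joining them in $T$.
So we have a tree decomposition of breadth at most $\lceil k/2\rceil$.
Since $t\in X_t$, Theorem \ref{theorem1} applies without computing the bags.
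\end{proof}
The logarithm in Corollary \ref{corollary1} is necessary:
Kratsch et al.~\cite{krlemuprwa} found chordal graphs,
which have tree breadth $1$,
all of whose spanning trees have additive error $\Omega(\log n)$.

We derive Theorem \ref{theorem1} from three lemmas.
Call a set $F$ of edges of $G$ {\it separated}
if there are pairwise disjoint cuts $(C_e)_{e\in F}$
with $e\in C_e$ for every $e\in F$.
Let $c_F(u,v)$ be the least number of edges outside $F$
on a $u$-$v$-path in $G$.
This is the distance obtained by giving length $0$ to the edges in $F$
and length $1$ to all others,
so $c_F$ satisfies the triangle inequality, and $c_F\leq d_G$.
The first lemma turns separated sets into spanners.

\begin{lemma}\label{lemma1}
Let $G$ be a connected graph of size $m$.
From a vertex $r$ and a separated set $F$
with $c_F(u,r)\leq R$ for all $u\in V(G)$,
an additive tree $4R$-spanner of $G$ can be found in time $O(m)$.
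\end{lemma}
\begin{proof}
Let $S$ be a shortest path tree rooted in $r$ for the above edge lengths.
As these are $0$ or $1$,
breadth first search with a double-ended queue finds $S$ in time $O(m)$.
For $u,v\in V(G)$, let $W$ be the $u$-$v$-path in $S$,
and let $P$ be a $u$-$v$-path in $G$ with $d_G(u,v)$ edges.
Since $W$ lies in the union of the paths in $S$ from $u$ and $v$ to $r$,
the number $q$ of its edges outside $F$ is at most $2R$.

Let $e\in E(W)\cap F$.
The closed walk formed by $W$ and $P$ crosses $C_e$ an even number of times,
so $C_e$ contains an edge of $P$ or a second edge of $W$.
Such a second edge is not in $F$, because $C_e\cap F=\{ e\}$.
As the cuts are disjoint, it follows that $|E(W)\cap F|\leq d_G(u,v)+q$.
Hence,
$$d_S(u,v)=|E(W)\cap F|+q\leq d_G(u,v)+2q\leq d_G(u,v)+4R,$$
as required.
\end{proof}
The second lemma is a well-known property of Horton--Strahler numbers.
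A path in a rooted tree is {\it vertical}
if it leads from a vertex, its {\it top},
to a descendant, its {\it bottom}; the two may coincide.

\begin{lemma}\label{lemma2}
The vertices of a rooted tree $T$ can be partitioned in time $O(n(T))$
into vertical paths such that the path from any vertex to the root
meets at most ${\rm pbt}(T)+1$ of them.
\end{lemma}
\begin{proof}
Let $b(t)=0$ if $t$ has no children.
Otherwise, let $\beta$ be the maximum of $b$ over the children of $t$.
Let $b(t)=\beta$ if only one child attains it,
and $b(t)=\beta+1$ if at least two do.

By induction, the subtree formed by $t$ and its descendants
contains a subdivided perfect binary tree of depth $b(t)$
whose root is its topmost vertex.
Indeed, if $t$ has children, then we either take such a tree from one child,
or join $t$ to the roots of the trees of two children.
Thus, $0\leq b(t)\leq {\rm pbt}(T)$.

Each vertex $t$ has at most one child of value $b(t)$.
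Therefore, deleting all edges whose ends have different values
leaves vertical paths.
On the way to the root, $b$ never decreases,
and it increases along each deleted edge,
so at most ${\rm pbt}(T)$ deleted edges are passed.
One bottom-up traversal computes $b$ and the paths.
\end{proof}
The last lemma provides the separated set.

\begin{lemma}\label{lemma3}
From the input of Theorem \ref{theorem1},
a vertex $r$ and a separated set $F$ with
$c_F(u,r)\leq 2\rho\big(2{\rm pbt}(T)+1\big)$ for all $u\in V(G)$
can be found in time $O\big(m+n(T)\big)$.
\end{lemma}
\begin{proof}
By $(\ast)$, the vertices of $T$ with non-empty bags induce a subtree,
so we may assume that no bag is empty.
Root $T$ arbitrarily, and pick $r$ in the bag of the root.
Let $Q_1,\ldots,Q_k$ be the paths from Lemma \ref{lemma2},
in the order in which a breadth first search of $T$ reaches their tops.
Pick $x_j$ in the bag of the bottom of $Q_j$,
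and let $P_j$ be the path from $x_j$ to $r$
in a fixed breadth first search tree of $G$ rooted in $r$.

Call $\ell(v)=d_G(r,v)$ the {\it level} of $v$.
For $v\neq r$, let $K(v)$ be the set of vertices
that can be reached from $v$ using only vertices of level at least $\ell(v)$.
Every edge in the cut of $K(v)$
joins a vertex $v'\in K(v)$ of level $\ell(v)$ to a vertex of level $\ell(v)-1$.
Since $K(v)=K(v')$, this edge determines $K(v)$.
Hence, distinct sets $K(v)$ have disjoint cuts.

We start with $F=\emptyset$ and with all sets $K(v)$ unmarked.
For $j=1,\ldots,k$, we walk along $P_j$ from $x_j$ by the following rule.
\begin{quote}
If the current vertex $v$ is $r$, or if $K(v)$ is marked, then stop.
Otherwise, mark $K(v)$, add the next edge of $P_j$ to $F$,
and move along that edge.
\end{quote}
The added edge lies in the cut of $K(v)$, and no set is marked twice.
So $F$ is separated.

To bound $c_F$, let $u\in X_t$, where $t$ lies on $Q_j$.
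First, let $j=1$.
The sets $K(v)$ along $P_1$ have distinct minimum levels,
so the first walk reaches $r$, and $E(P_1)\subseteq F$.
As $Q_1$ contains the root, $P_1$ meets $X_t$ by $(\ast)$.
Thus, $c_F(u,r)\leq 2\rho$.

Now, let $j\geq 2$, and let $s$ be the parent of the top of $Q_j$.
No earlier path contains a descendant of this top.
Hence, by $(\ast)$, the bag $X_s$ meets every connected subgraph of $G$
that contains $x_j$ and one of $r,x_1,\ldots,x_{j-1}$.
In particular, $P_j$ contains a vertex $z$ of $X_s$.
We claim that the subpath $P'$ of $P_j$ from $x_j$ to $z$
has at most $2\rho$ edges outside $F$.
This is clear if the $j$-th walk reaches $z$.
Otherwise, it stops at a vertex $y$ before $z$,
because $K(y)$ was marked by the $i$-th walk for some $i<j$.
Since levels decrease along both walks,
the connected set $K(y)$ contains $x_i$ and $x_j$.
It therefore contains a vertex $w$ of $X_s$, and
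\begin{equation}\label{e1}
\ell(y)\leq \ell(w)\leq \ell(z)+2\rho.
\end{equation}
Only the last $\ell(y)-\ell(z)$ edges of $P'$ can lie outside $F$,
so the claim follows.
By $(\ast)$, the path $P'$ meets $X_t$,
and thus passes within distance $2\rho$ of $u$.
We conclude that $c_F(u,z)\leq 4\rho$.

We repeat this step with $z$ and $s$ in place of $u$ and $t$
until we arrive on $Q_1$.
By Lemma \ref{lemma2}, at most ${\rm pbt}(T)$ steps are made in total,
and so $c_F(u,r)\leq 4\rho\cdot {\rm pbt}(T)+2\rho$.

It remains to bound the running time.
The classes of vertices $v$ with equal sets $K(v)$, together with $\{ r\}$,
form the layering partition, which can be computed in time $O(m)$ \cite{chdr}.
Indeed, once each class on level $h+1$ is identified to a single vertex,
the classes on level $h$ are found by a search for components
that uses only the edges whose ends have minimum level $h$.
We store the marks with these classes.
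Every move marks a new class,
so the $k$ walks together take time $O(n(G)+k)$, where $k\leq n(T)$.
\end{proof}
Applying Lemma \ref{lemma1} to the vertex $r$ and the set $F$
from Lemma \ref{lemma3}, with $R=2\rho\big(2{\rm pbt}(T)+1\big)$,
gives an additive tree $8\rho\big(2{\rm pbt}(T)+1\big)$-spanner
in time $O\big(m+n(T)\big)$.
This proves Theorem \ref{theorem1}.

\end{document}
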